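\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\gL}{\Lambda}
\newcommand{\gS}{\Sigma}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Denseness property on cusped surfaces]{A short proof of the denseness property for currents on cusped hyperbolic surfaces}
\author{Claude}
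\date{Autonomous unpublished manuscript}

\begin{abstract}
Sasaki proved that on a cusped hyperbolic surface of finite area, weighted closed geodesics are dense among geodesic currents, and weighted counting currents of finitely generated subgroups are dense among subset currents. We give one short, self-contained proof of both theorems, allowing geodesic boundary. We lift a current to a measure on the subtrees of a Cayley tree. The lift can be infinite only near the lines that run around the cusps, and we show that these infinite masses can be replaced by finite ones without losing invariance. The usual matching argument for free groups then gives the approximation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gS$ be a finite-area hyperbolic surface, $G$ its fundamental group, and $\gL$ the limit set of $G$. A geodesic current, in the sense of Bonahon \cite{Bon86}, is an invariant locally finite measure on the two-point subsets of $\gL$. Allowing all closed subsets with at least two points gives the subset currents of Kapovich and Nagnibeda \cite{KN13}. Closed geodesics and finitely generated subgroups define counting currents of the two kinds. The denseness property says that every current is a limit of multiples of counting currents.

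When $\gS$ is compact, this was proved in \cite{Bon86,Bon91} for geodesic currents and in \cite{KN13,Sas22a} for subset currents. Sasaki \cite{Sas22b} proved it for surfaces with cusps. That proof, the only earlier one we know, truncates the cusps, records how geodesics cross the truncated fundamental domains, and assembles these data into quasi-geodesics. For subset currents it also needs a quasi-convexity estimate for unions of quasi-geodesics. The result is a finite sum of counting currents, which may involve isolated parabolic points. To reach a single closed geodesic or subgroup, the proof classifies such currents, approximates them by a ping-pong construction, and applies the denseness theorems for free groups.

In this paper, we treat both kinds of currents by one argument in a Cayley tree $X$ of the free group $G$. The Cannon--Thurston map $\partial X\to\gL$ identifies the two ends of each line running around a cusp, and nothing else. We use it to lift a current to an invariant measure on subtrees of $X$, which is locally finite away from these lines. If the lift treats the two ends of each such line alike, then as much mass enters the line as leaves it (Lemma \ref{lem:balance}). This lets us subtract the infinite part of the measure invariantly (Proposition \ref{prop:finite}). The finite weights that remain are approximated by a finite connected graph, whose fundamental group is the required subgroup. Hyperbolic geometry is used only to describe the Cannon--Thurston map. No quasi-geodesics, classification of rational currents or earlier denseness theorems are needed.
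\smallskip

\noindent\textbf{Related results.}
Several ingredients are known, and we include their proofs so that the whole argument is visible. Lemma \ref{lem:CT} is a case of Floyd's theorem \cite{Flo80}. The push-forward by the Cannon--Thurston map and its continuity appear in \cite[Section 4]{Sas22b}. Proposition \ref{prop:graph} combines Kapovich's weight realization \cite{Kap17}, which is close to arguments of Bowen \cite{Bow03} and Elek \cite{Ele10} and is also adapted in \cite{Sas22b}, with a variant of the surgery in \cite[Proposition 5.2]{KN13}. The idea of extending a measure across peripheral lines to a signed one, nonnegative up to a given scale, is due to Gupta \cite{Gup17}, and was used by Guerch \cite{Gue21} for geodesic currents relative to malnormal subgroups. We do not use their theorems; see Remark \ref{rem:unbalanced}. Our contribution is Section \ref{sec:lift}: the symmetric lifts, their balance, and an explicit formula for the extension.

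\section{Preliminary}

In this section, we fix notation and state the theorems. The surface $\gS$ is complete, connected and oriented, has finite area and at least one cusp, and may have closed geodesic boundary components. We view its universal cover as a convex subset of the hyperbolic plane $\HH$. The boundary at infinity of this subset is the limit set $\gL$ of $G=\pi_1(\gS)$.

\begin{definition}[Geodesic currents and subset currents]
For a compact metric space $Z$, let $\cH(Z)$ be the space of closed subsets of $Z$ with at least two points, with the Hausdorff metric. A \emph{subset current} on $\gS$ is a $G$-invariant Borel measure on $\cH(\gL)$ that is finite on compact sets. It is a \emph{geodesic current} if it is concentrated on the two-point sets. We write $\SC(\gS)$ and $\GC(\gS)$ for the two spaces of currents, with the weak-$\ast$ topology defined by compactly supported continuous functions.
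\end{definition}

The two-point sets form a closed subspace of $\cH(\gL)$. Hence test functions on this subspace and on $\cH(\gL)$ give the same topology on $\GC(\gS)$.

\begin{definition}[Counting currents]
For $S\in\cH(\gL)$, let $\eta_S$ be the counting measure on the orbit of $S$. A current of the form $c\eta_S$ with $c\geq0$ is \emph{rational}. For a nontrivial finitely generated subgroup $H<G$ with limit set $\gL(H)$, put
\[ \eta_H=\sum_{gH\in G/H}\delta_{g\gL(H)}, \]
with the convention that $\eta_H=0$ if $\gL(H)$ is a point. We write $\eta_g$ for $\eta_{\langle g\rangle}$.
\end{definition}

We will see in Section \ref{sec:CT} that $\eta_H$ is locally finite. If it is nonzero, it is therefore a finite multiple of $\eta_{\gL(H)}$. So the following two main theorems imply that rational currents are dense in $\GC(\gS)$ and in $\SC(\gS)$.

\begin{theorem}[See \cite{Sas22b}]\label{thm:GC}
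The currents $c\eta_g$, with $c>0$ and $g\in G$ hyperbolic, are dense in $\GC(\gS)$.
\end{theorem}

\begin{theorem}[See \cite{Sas22b}]\label{thm:SC}
The currents $c\eta_H$, with $c>0$ and $H<G$ nontrivial and finitely generated, are dense in $\SC(\gS)$.
\end{theorem}

We also recover the companion statement for geodesics between cusps.

\begin{theorem}[See \cite{Sas22b}]\label{thm:arcs}
The currents $c\eta_{\{p,q\}}$, with $c>0$ and $p,q$ distinct parabolic fixed points, are dense in $\GC(\gS)$.
\end{theorem}

\section{Cannon--Thurston map and subtrees}\label{sec:CT}

In this section, we translate the problem into a tree. Cut $\gS$ into a disk along finitely many disjoint simple geodesics, each end of which runs into a cusp or meets $\partial\gS$ orthogonally. Extend their lifts to complete geodesics of $\HH$, called \emph{walls}. The walls are disjoint and locally finite, and $G$ permutes the complementary regions simply transitively. The dual tree is thus the Cayley graph $X$ of $G$ for a finite free basis $A$, with an edge labeled $a\in A$ from $g$ to $ga$. Fix a point $o$ in the region corresponding to $1\in G$.

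An endpoint of a wall is either a parabolic fixed point or lies outside $\gL$. Placing a parabolic fixed point $p$ at $\infty$ in the upper half-plane, we see that the walls ending at $p$ form a bi-infinite sequence of vertical lines. The dual edges form a line $L_p$ in $X$, which we call a \emph{cusp line}. A wall has two endpoints and is determined by them. Hence each vertex lies on finitely many cusp lines, and two distinct cusp lines share at most one edge.

\begin{lemma}[See \cite{Flo80}]\label{lem:CT}
The map $g\mapsto go$ extends continuously to $G\cup\partial X$, giving an equivariant surjection $\phi\colon\partial X\to\gL$. Two distinct ends have the same image if and only if they are the ends of a cusp line.
\end{lemma}

\begin{proof}
Each wall cuts off a closed half-plane of $\HH\cup\partial\HH$ not containing $o$. By local finiteness, for each $\varepsilon>0$ only finitely many of these have Euclidean diameter above $\varepsilon$ in the disk model. Along the ray from $1$ to an end $\xi$ they are nested, so they shrink to a point $\phi(\xi)\in\partial\HH$. All vertices and ends beyond an edge are mapped into the half-plane of that edge, which proves continuity. Equivariance and $\phi(\partial X)=\gL$ follow by continuity and compactness.

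The half-planes of the edges of $L_p$ contain $p$, so both ends of $L_p$ map to $p$. Conversely, suppose that both ends of a line map to a point $p$. The wall dual to any edge of this line has $p$ on both of its closed sides, so it ends at $p$. Hence $p$ is parabolic and the line is $L_p$.
\end{proof}

Let $\cT$ be the set of nonempty subtrees of $X$ in which every vertex has degree at least two. We identify a subtree with its vertex set and topologize $\cT$ as a subspace of $\{0,1\}^G$. Put $\cT_1=\{T\in\cT\mid 1\in T\}$. The compact open sets $g\cT_1$ cover $\cT$.

The components of $X\setminus\{g\}$ divide $\partial X$ into finitely many compact open sets, the \emph{branches} at $g$. A tree $T\in\cT$ contains $g$ exactly when $\partial T$ meets at least two of them. It follows that $T\mapsto\partial T$ is a homeomorphism $\cT\to\cH(\partial X)$, whose inverse is the convex hull.

Let $\cL\subset\cT$ be the set of cusp lines. It meets every compact set in a finite set, so $\cU=\cT\setminus\cL$ is open. By Lemma \ref{lem:CT}, we have a continuous equivariant map
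\[ \Phi\colon\cU\to\cH(\gL),\qquad \Phi(T)=\phi(\partial T). \]
This map is proper. Indeed, if $K\subset\cH(\gL)$ is compact, then $\{C\mid\phi(C)\in K\}$ is closed in the compact space of all nonempty closed sets $C\subset\partial X$, and contains no singleton. For a measure $\nu$ on $\cT$, we write $\Phi_*\nu$ for the push-forward of $\nu|_{\cU}$.

\begin{definition}[Patterns and cylinders]
Let $B_r\subset G$ be the ball of radius $r\geq1$ about $1$. A \emph{pattern} of radius $r$ is a set $P=T\cap B_r$ with $T\in\cT_1$. Its \emph{cylinder} is the compact open set
\[ \Cyl(P)=\{T\in\cT\mid T\cap B_r=P\}. \]
The pattern and its cylinder are \emph{regular} if $\Cyl(P)$ contains no cusp line.
\end{definition}

\begin{lemma}\label{lem:conv}
Let $\nu$ and $\nu_1,\nu_2,\dots$ be $G$-invariant Borel measures on $\cT$ that are finite on regular cylinders. Then their images under $\Phi_*$ are subset currents. If $\nu_n(C)\to\nu(C)$ for every regular cylinder $C$, then $\Phi_*\nu_n\to\Phi_*\nu$.
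\end{lemma}

\begin{proof}
A compact open set $E\subset\cU$ splits into finitely many compact open pieces, each lying in some $g\cT_1$. It is therefore a finite disjoint union of translates of regular cylinders. So all the measures are finite on $E$, and convergence on regular cylinders gives $\nu_n(E)\to\nu(E)$. Let $f$ be a compactly supported continuous function on $\cH(\gL)$. By properness, $f\circ\Phi$ is supported in such a set $E$, and it is a uniform limit of locally constant functions supported in $E$. Both claims follow.
\end{proof}

Counting currents are described by Stallings graphs \cite{Sta83,KN13}. An \emph{$A$-graph} is a nonempty directed graph $\Delta$ with edges labeled by $A$, in which each vertex has degree at least two and has at most one incoming and one outgoing edge of each label. The reduced words that can be read from a vertex $v$ form a tree $T_v\in\cT_1$. For $g\in T_v$, let $vg$ be the vertex reached by reading $g$, so that $T_{vg}=g^{-1}T_v$.

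Suppose that $\Delta$ is connected, and fix $v$. The subgroup $H=\{h\in T_v\mid vh=v\}$ preserves $T_v$, with quotient $\Delta$. Put $\nu_\Delta=\sum_{gH\in G/H}\delta_{gT_v}$. The map $g^{-1}H\mapsto vg$ is a bijection from the cosets with $1\in g^{-1}T_v$ to the vertices of $\Delta$. Thus, for a pattern $P$ of radius $r$,
\begin{equation}\label{eq:count}
\nu_\Delta(\Cyl(P))=\#\{u\in V(\Delta)\mid T_u\cap B_r=P\}.
\end{equation}
If $\Delta$ is finite, then $H$ is nontrivial and finitely generated, and $\partial T_v$ is the set of accumulation points of $H$. By Lemma \ref{lem:CT}, $\phi(\partial T_v)=\gL(H)$, and so
\begin{equation}\label{eq:push}
\Phi_*\nu_\Delta=\eta_H .
\end{equation}
Every nontrivial finitely generated subgroup arises in this way up to conjugacy, from the quotient of its minimal subtree. In particular, $\eta_H$ is locally finite.

\section{Lifts of currents and balance at cusps}\label{sec:lift}

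In this section, we lift a current to $\cT$ and make the lift finite. We write $(\xi,\zeta)$ for the line in $X$ with ends $\xi$ and $\zeta$.

\begin{definition}[Symmetric lifts]\label{def:lift}
We define a measure $m$ on $\cT$ in each of two cases.

(S) Let $\mu\in\SC(\gS)$. Let $m$ be the image of $\mu$ under the map sending $S$ to the convex hull of $\phi^{-1}(S)$. This map is Borel: the hull contains $g$ exactly when $S$ meets the $\phi$-images of at least two branches at $g$, which is a closed condition.

(G) Let $\mu\in\GC(\gS)$. For $x\in\gL$, write $\phi^{-1}(x)=\{x_1,x_2\}$, where $x_1=x_2$ unless $x$ is parabolic. The maps $x\mapsto x_i$ are continuous outside a countable set, hence Borel. Put
\[ m=\int\frac14\sum_{i,j=1}^{2}\delta_{(x_i,y_j)}\;d\mu(\{x,y\}). \]
The integrand does not depend on the numbering of the preimages. In this case $m$ is concentrated on lines.
\end{definition}

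In both cases $m$ is $G$-invariant and concentrated on $\cU$, and $\Phi_*m=\mu$. For a compact set $E\subset\cU$, we have $m(E)\leq\mu(\Phi(E))<\infty$. However, every neighborhood of a cusp line may have infinite mass.

The next lemma is a mass-transport argument along a cusp line. It is the only place where the symmetry of the lift is used.

\begin{lemma}[Balance]\label{lem:balance}
Let $\sigma$ be a segment of two edges in a cusp line $L$, and let $N=\{T\in\cT\mid\sigma\subset T\}$. For every $\alpha\in\Stab(L)$,
\[ m(N\setminus\alpha N)=m(\alpha N\setminus N)<\infty . \]
\end{lemma}

\begin{proof}
The sets $N$ and $\alpha N$ are compact and open, and $L$ is the only cusp line in each. So both differences are compact subsets of $\cU$ and have finite mass.

We may assume that $\alpha\neq1$. It then translates $L$ from one end $\xi_-$ toward the other end $\xi_+$. Since $T\cap L$ is connected, the set
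\[ I(T)=\{t\in\ZZ\mid\alpha^t\sigma\subset T\} \]
is an interval of integers, and $I(\alpha T)=I(T)+1$. We have
\[ N\setminus\alpha N=\{\max I=0\},\qquad \alpha N\setminus N=\{\min I=1\}. \]
For each integer $\ell\geq1$, the element $\alpha^\ell$ maps $\{I=[1-\ell,0]\}$ onto $\{I=[1,\ell]\}$, so these sets have equal mass. It remains to compare
\[ D_-=\{I=(-\infty,0]\}\quad\text{and}\quad D_+=\{I=[1,\infty)\}. \]
A tree in either set has exactly one of $\xi_-,\xi_+$ as an end. In case (S), both sets are therefore null.

In case (G), let $Y_\pm$ be the set of lines $(\xi_\pm,\zeta)$ with $\zeta\notin\{\xi_-,\xi_+\}$. Then $m(D_\pm)=m(D_\pm\cap Y_\pm)$, and $D_\pm\cap Y_\pm$ is a fundamental domain for $\langle\alpha\rangle$ in $Y_\pm$, that is, its translates partition $Y_\pm$. The bijection $Y_-\to Y_+$ given by $(\xi_-,\zeta)\mapsto(\xi_+,\zeta)$ commutes with $\alpha$, and it preserves $m$ by the definition of $m$. Finally, any two Borel fundamental domains $D,D'$ in $Y_+$ have equal mass:
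\[ m(D)=\sum_{t\in\ZZ}m(D\cap\alpha^tD')=\sum_{t\in\ZZ}m(\alpha^{-t}D\cap D')=m(D'). \]
Hence $m(D_-)=m(D_+)$.
\end{proof}

A \emph{weight} is a real-valued, finitely additive, $G$-invariant function on the compact open subsets of $\cT$. It may take negative values.

\begin{proposition}\label{prop:finite}
For every $r\geq1$, there is a weight that equals $m$ on all regular cylinders and is positive on the non-regular cylinders of radius $r$.
\end{proposition}

\begin{proof}
In each $G$-orbit of cusp lines, choose a two-edge segment on one line, and carry it to each of the other lines by some element of $G$. Let $N_L$ be the set of trees containing the segment chosen on $L$. Then, for all $g\in G$ and $L\in\cL$, we have $gN_L=\alpha N_{gL}$ for some $\alpha\in\Stab(gL)$.

For a compact open set $E\subset\cT$, put
\[ u_E=\one_E-\sum_{L\in E\cap\cL}\one_{N_L},\qquad w_0(E)=\int u_E\,dm . \]
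The sum is finite. The function $u_E$ is locally constant, has compact support and vanishes on $\cL$. Its support is thus a compact subset of $\cU$, and it is integrable. Clearly $w_0$ is finitely additive, and $w_0(E)=m(E)$ if $E\subset\cU$. By the invariance of $m$ and Lemma \ref{lem:balance},
\[ w_0(gE)-w_0(E)=\int(u_{gE}-u_E\circ g^{-1})\,dm=\sum_{L\in E\cap\cL}\int(\one_{gN_L}-\one_{N_{gL}})\,dm=0 . \]
So $w_0$ is a weight. The function $E\mapsto\#(E\cap\cL)$ is also a weight. It vanishes on regular cylinders and is positive on the others. There are finitely many cylinders of radius $r$, so $w(E)=w_0(E)+t\,\#(E\cap\cL)$ is as required when $t$ is large.
\end{proof}

\section{Approximation of weights by finite graphs}

In this section, we give the matching argument of \cite{Kap17} and then make the resulting graph connected. The cusps play no role here.

\begin{proposition}\label{prop:graph}
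Let $w$ be a weight whose values on the cylinders of radius $r$ are nonnegative and not all zero. For every $\varepsilon>0$, there are $c>0$ and a finite connected $A$-graph $\Delta$ such that
\[ \sum_C|c\,\nu_\Delta(C)-w(C)|<\varepsilon, \]
where $C$ runs over the cylinders of radius $r$. If $w(\Cyl(P))=0$ for every pattern $P$ of radius $r$ in which $1$ has degree at least three, then $\Delta$ can be chosen to be a circle.
\end{proposition}

\begin{proof}
All patterns in this proof have radius $r$. Write $w(P)$ for $w(\Cyl(P))$, and put $W_s=B_r\cap sB_r$ for $s\in A^{\pm1}$.

1) \emph{Integer weights.} Let $a\in A$ and $\{1,a\}\subset J\subset W_a$. Partition the set $\{T\mid T\cap W_a=J\}$ according to $T\cap B_r$, and then according to $T\cap aB_r$. Additivity and invariance give
\begin{equation}\label{eq:switch}
\sum_{P\,:\,P\cap W_a=J}w(P)=\sum_{Q\,:\,aQ\cap W_a=J}w(Q).
\end{equation}
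This is a finite homogeneous linear system with integer coefficients. Rational solutions are dense among the real solutions that vanish wherever $w$ does. Hence there are a nonzero solution $\theta$ in nonnegative integers, vanishing wherever $w$ does, and an integer $M\geq1$ with $\sum_P|\theta(P)/M-w(P)|<\varepsilon$.

2) \emph{Matching.} Take $\theta(P)$ vertices of type $P$ for each $P$, and write $P_v$ for the type of $v$. For each pair $(a,J)$, choose a bijection from the vertices counted on the left of \eqref{eq:switch} to those counted on the right, and draw an edge labeled $a$ from each vertex to its image. A vertex $v$ has one outgoing $a$-edge if $a\in P_v$, one incoming $a$-edge if $a^{-1}\in P_v$, and no other edges. We obtain a finite $A$-graph $\Gamma$, in which the degree of $v$ is the degree of $1$ in $P_v$.

We claim that $T_v\cap B_r=P_v$ for all $v$. The two sets contain the same words of length at most one, and we proceed by induction on length. Let $su$ be a reduced word of length at most $r$ with first letter $s$. If $s\notin P_v$, then $su$ lies in neither set. Otherwise $P_v\cap W_s=sP_{vs}\cap W_s$ by construction. Since $su\in W_s$,
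\[ su\in P_v\iff u\in P_{vs}\iff u\in T_{vs}\iff su\in T_v . \]

3) \emph{Connecting.} Let $\Gamma_i$ $(i\in\ZZ/k\ZZ)$ be the components of $\Gamma$. Each contains a cycle, and hence a non-separating edge $e_i$, say from $x_i$ to $y_i$ with label $a_i$. Take $n$ copies of each $\Gamma_i$ with the edge $e_i$ deleted, and denote the copies of $x_i,y_i$ by $x_i^j,y_i^j$ $(1\leq j\leq n)$. For $j<n$, draw an $a_i$-edge from $x_i^j$ to $y_i^{j+1}$. Then draw a directed path of two edges, labeled $a_i,a_{i+1}$, from $x_i^n$ through a new vertex to $y_{i+1}^1$.

Every copied vertex has the same incoming and outgoing labels as its original, and each of the $k$ new vertices has one incoming and one outgoing edge. The result is thus a finite connected $A$-graph $\Delta_n$. Away from the new vertices it covers $\Gamma$, so a vertex at distance more than $r$ from them reads the same words of length at most $r$ as its original. There are at most $k\,\#B_r$ other vertices. By \eqref{eq:count},
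\[ \nu_{\Delta_n}(\Cyl(P))=n\,\theta(P)+O(1)\qquad(n\to\infty). \]
Take $\Delta=\Delta_n$ and $c=1/(nM)$ with $n$ large. Under the last hypothesis of the proposition, every vertex has degree two, so $\Delta$ is a circle.
\end{proof}

\section{Proof of denseness property of rational currents}

\begin{proof}[Proof of Theorems \ref{thm:GC} and \ref{thm:SC}]
The zero current is the limit of $\eta_g/n$ for any hyperbolic $g$. Let $\mu$ be a nonzero current, and let $m$ be its lift from Definition \ref{def:lift}, using (G) for Theorem \ref{thm:GC} and (S) for Theorem \ref{thm:SC}. For each $r$, apply Proposition \ref{prop:graph} to the weight given by Proposition \ref{prop:finite}. We obtain $c_r>0$ and a finite connected $A$-graph $\Delta_r$ with
\[ \sum_C|c_r\nu_{\Delta_r}(C)-m(C)|<1/r, \]
where $C$ runs over the regular cylinders of radius $r$. Any fixed regular cylinder $C$ is a disjoint union of regular cylinders of radius $r$ for all large $r$. Hence $c_r\nu_{\Delta_r}(C)\to m(C)$. By Lemma \ref{lem:conv} and \eqref{eq:push},
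\[ c_r\eta_{H_r}=\Phi_*(c_r\nu_{\Delta_r})\longrightarrow\Phi_*m=\mu, \]
where $H_r$ is the finitely generated subgroup defined by $\Delta_r$. This proves Theorem \ref{thm:SC}.

In case (G), suppose that $1$ has degree at least three in a pattern $P$. Then no element of $\Cyl(P)$ is a line, so this cylinder is regular and has weight $m(\Cyl(P))=0$. We may therefore take each $\Delta_r$ to be a circle, so that $H_r=\langle g_r\rangle$. Since $\mu\neq0$, we have $\eta_{g_r}\neq0$ for large $r$, and then $g_r$ is hyperbolic. This proves Theorem \ref{thm:GC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arcs}]
By Theorem \ref{thm:GC}, it suffices to approximate $\eta_g$ for hyperbolic $g$. As in \cite[Section 5]{Sas22b}, we use an arc that winds many times around the closed geodesic. Let $Z$ be the axis of $g$ in $X$ and put $\Delta=\langle g\rangle\backslash Z$, so that $\Phi_*\nu_\Delta=\eta_g$. Let $\xi$ be an end of a cusp line $L_p$. No nontrivial power of $g$ fixes $p$, so $\xi$ is not an end of $Z$. Let $R$ be the ray to $\xi$ that meets $Z$ exactly in its initial vertex $x$. For $n\geq1$, regard the line
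\[ Z_n=R\cup[x,g^nx]\cup g^nR=(\xi,g^n\xi) \]
as an $A$-graph.

Fix a regular cylinder $C$ of radius $r$. The two rays eventually follow cusp lines, so the number of their vertices with a regular pattern of radius $r$ is bounded independently of $n$. The middle segment winds $n$ times around $\Delta$. By \eqref{eq:count}, $\nu_{Z_n}(C)=n\,\nu_\Delta(C)+O(1)$. A pair of distinct parabolic fixed points has trivial stabilizer, so $\Phi_*\nu_{Z_n}=\eta_{\{p,g^np\}}$. Lemma \ref{lem:conv} now gives $\frac1n\eta_{\{p,g^np\}}\to\eta_g$.
\end{proof}

\begin{remark}\label{rem:unbalanced}
An arbitrary lift would not do in Section \ref{sec:lift}. Consider the lift $\nu=\nu_{Z_1}$ of $\eta_{\{p,gp\}}$, and use the notation of Lemma \ref{lem:balance} with $L=L_p$ and $\xi_+=\xi$. No element of $G$ sends $\xi_+$ to $\xi_-$, so $\nu(D_-)=0<\nu(D_+)$. Hence $\nu(N\setminus\alpha N)<\nu(\alpha N\setminus N)$. For a finite connected $A$-graph $\Delta$, these two compact open subsets of $\cU$ have equal $\nu_\Delta$-mass, since $\nu_\Delta(N)=\nu_\Delta(\alpha N)<\infty$. Thus $\nu$ is not a limit on $\cU$ of measures $c\nu_\Delta$. In particular, the denseness statement for relative currents in \cite[Theorem 1.2]{Gue21} appears to need a balance hypothesis when it is applied to the cusp subgroups.
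\end{remark}

\end{document}
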